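\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{On groups of isometries without axes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Hadamard 4--manifold with curvature $-1\le K<0$ on which $\mathrm{PSL}_2(\RR)$ acts properly, so that no element has an axis and yet no nonelementary subgroup fixes a point at infinity. Thus the first step in the classical search for free subgroups fails for general Hadamard manifolds. The quotients by surface groups are complete negatively curved manifolds with neither closed geodesics nor nonconstant convex functions. The same metrics give a Riemannian Dehn filling theorem in dimension four. It yields infinite convex cocompact groups in which all words up to a prescribed length have finite order.
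\end{abstract}

\section{Introduction}

In 1898 J~Hadamard showed that a negatively curved surface of sufficiently complicated topology carries infinitely many closed geodesics. Much of the later theory of groups of isometries rests on the principle behind this: a group which is \emph{nonelementary}, in the sense that it has no finite orbit in $X\cup\partial X$, should contain \emph{axial} isometries, that is, isometries translating a geodesic. One then plays ping-pong with these.

The principle is a theorem for visibility manifolds \cite{EO73}, in particular if $K\le -1$, and for rank one manifolds under the duality condition \cite{Bal95}. Karlsson \cite[Section 6]{Kar05} obtained axial isometries and free subgroups for proper actions on proper CAT(0)--spaces, as soon as there are three limit points and one of them has a trivial \emph{star}
$$S(\xi)=\{\eta:\angle(\xi,\eta)\le\pi/2\}.$$
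For cocompact actions, the existence of rank one axes has very recently been settled by Cavallucci, Lytchak and Stadler \cite{CLS26}. For arbitrary groups, the recent advances \cite{NOP22,HIJKW26} concern elements without fixed points or of infinite order, and \cite{JW25} assumes visibility. We show that the principle is false in general, even for smooth manifolds of bounded and strictly negative curvature, where every geodesic has rank one.

\begin{theorem}\label{thmA}
There is a Hadamard manifold $X$ of dimension four with $-1\le K<0$, and a proper isometric action of $G=\mathrm{PSL}_2(\RR)$ on $X$, such that:
\begin{enumerate}
\item[(a)] no element of $G$ is axial;
\item[(b)] every subgroup of $G$ which is nonelementary on $\HH^2$ is nonelementary on $X$;
\item[(c)] no two limit points of $G$ are joined by a geodesic, and the stars of any two limit points intersect.
\end{enumerate}
\end{theorem}

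In particular, free groups and surface groups act on $X$ as discrete nonelementary groups all of whose nontrivial elements are parabolic. We know of no earlier group of this kind on a Hadamard manifold. For the quotients we get:

\begin{theorem}\label{thmB}
Let $\Sigma$ be a closed orientable surface with $\chi(\Sigma)<0$. The plane bundle over $\Sigma$ with Euler number $-2\chi(\Sigma)$ carries a complete metric with $-1\le K<0$ and injectivity radius bounded below, which has no closed geodesic and no nonconstant convex function.
\end{theorem}

Closed geodesics and convex functions have been the two main tools for studying open negatively curved manifolds since Bishop and O'Neill \cite{BO69}. Under the visibility axiom at least one of them is always available \cite{EO73}. In the negatively curved vector bundles of Anderson \cite{And87} the zero section is totally geodesic, so both are. The proof of Theorem~\ref{thmB} also shows that $G$ preserves no nonempty proper closed convex subset of $X$. Hence the Karpelevich--Mostow theorem on totally geodesic orbits does not extend from symmetric spaces to Hadamard manifolds; compare the singular examples of Monod and Py \cite{MP14}.

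When axial elements do exist, one wants them to be short words. For a discrete nonelementary group in pinched negative curvature, generators of a free semigroup occur among the words of length bounded in terms of the dimension and the pinching, see Breuillard and Fujiwara \cite{BF21} and also \cite{DKL19}. For linear groups which are not virtually solvable, the dimension alone suffices \cite{Bre08}. Our next result implies that for Hadamard manifolds the dimension does not even bound the length of the first word of infinite order.

\begin{theorem}\label{thmC}
Let $\gamma_1,\dots,\gamma_m$ be distinct unoriented primitive closed geodesics, not necessarily simple, on a closed orientable hyperbolic surface $\Sigma$. For all sufficiently large $n_1,\dots,n_m$, the group
$$\pi_1(\Sigma)/\langle\!\langle \gamma_1^{n_1},\dots,\gamma_m^{n_m}\rangle\!\rangle$$
is isomorphic to a discrete, nonelementary, convex cocompact group of isometries of a Hadamard 4--manifold of pinched negative curvature.
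\end{theorem}

\begin{corollary}\label{corD}
For every $N$ there are four isometries of a Hadamard 4--manifold with $-1\le K<0$ which generate an infinite, nonelementary, convex cocompact discrete group in which every word of length at most $N$ has finite order.
\end{corollary}

Behind these questions lie the Tits alternative in nonpositive curvature and the Burnside problem for Hadamard manifolds. We do not settle either of them. What we show is that a proof for general Hadamard manifolds cannot start from an axis, from a geodesic between limit points, or from words of bounded length.

\section*{Part I\quad General theory}

\section{Modifying negatively curved metrics}

\subsection{Definitions}

The second fundamental form $S$ of a boundary is taken with the sign that makes it positive on a round ball. We call the boundary \emph{almost convex} if at each point at most one principal curvature, counted with multiplicity, is nonpositive. This condition is stable under $C^1$--small changes of the metric.

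We shall use the logarithmic cutoff familiar from gluing constructions such as \cite{Gao85}. Given $\eta>0$, a slowly varying function of $\log\rho$ gives a smooth $\chi\colon[0,\infty)\to[0,1]$ with
\begin{equation}\label{cut}
\chi=1\text{ near }0,\qquad \chi=0\text{ on }[\eta,\infty),\qquad |\rho\chi'|+|\rho^2\chi''|\le\eta .
\end{equation}

\subsection{Two lemmas}

Let $Z$ be a submanifold, identify a neighborhood of it with a disc bundle, and let $\rho$ be the norm on the fibers. We assume that $Z$ is compact, or cocompact under a group preserving all the data.

\begin{lemma}\label{leminterp}
Let $g_0$ be a smooth metric near $Z$, and let $g_1$ be a metric which is smooth off $Z$. Suppose that both have curvature at most $-\kappa<0$ near $Z$, and that in local coordinates
$$\partial^k(g_1-g_0)=O(\rho^{2-k}),\qquad k=0,1,2.$$
Then for small $\eta$ the smooth metric $g=\chi(\rho)g_0+(1-\chi(\rho))g_1$ is negatively curved on $\{\rho\le\eta\}$. It tends to $g_1$ in $C^1$ as $\eta\to0$.
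\end{lemma}

\begin{proof}
On $\{\rho\le\eta\}$ the 1--jets of $g$, $g_0$ and $g_1$ differ by $O(\eta)$, and by (\ref{cut})
$$\partial^2g=\chi\,\partial^2g_0+(1-\chi)\,\partial^2g_1+O(\eta).$$
The covariant curvature tensor is the sum of a linear function of the second derivatives and a smooth function of the 1--jet. Hence $R_g=\chi R_{g_0}+(1-\chi)R_{g_1}+O(\eta)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemext}
Let $W$ be a compact Riemannian orbifold of dimension at least three, with $K<0$ and almost convex boundary. Then the interior of $W$ admits a complete metric of pinched negative curvature which has a compact core with convex boundary.
\end{lemma}

\begin{proof}
All formulas below are invariant under local isometries, so the orbifold points need no separate treatment.

We first make the boundary strictly convex. Extend the metric a little beyond $\partial W$, keeping $K\le-\kappa<0$. Write it as $dt^2+g_t$, where $t$ is the signed distance from $\partial W$ and increases outwards. Then $S=\frac12\partial_tg_t$ at $t=0$.

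Let $s_0>0$ be a lower bound for the second smallest principal curvature. Choose a smooth function $j\ge0$ with $j(s)=0$ for $s\ge s_0$ and $s+j(s)>0$ for all $s$, and put $J_0=j(S)$. This is a smooth symmetric form, and $S+J_0>0$. At a point where $J_0\neq0$ we have $J_0=\lambda\otimes\lambda$ for a covector $\lambda$ on whose kernel $S$ is positive. Any plane $\Pi$ tangent to $\partial W$ there has an orthonormal basis $v,v'$ with $\lambda(v)=0$, so for $s\ge0$
$$\det\nolimits_\Pi(S+sJ_0)=\det\nolimits_\Pi S+s\,\lambda(v')^2S(v,v)\ge\det\nolimits_\Pi S .$$
Adding a small multiple of the metric to $J_0$, we obtain a positive definite form $J$ with $S+J>0$ and
\begin{equation}\label{det}
\det\nolimits_\Pi(S+sJ)\ge\det\nolimits_\Pi S-\kappa/2\qquad\text{for all $\Pi$ and all }s\in[0,1].
\end{equation}

Fix a smooth function $\Phi$ which vanishes for $t\le0$, has $\Phi''$ nondecreasing on $[0,1]$, and satisfies $\Phi'(1)=1$. Then $\Phi'^2\le\Phi'\le\Phi''$ on $[0,1]$. For small $\tau>0$ put $\phi(t)=\tau\Phi(t/\tau)$, so that $\phi'^2\le\tau\phi''$, and consider
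$$\tilde g=dt^2+g_t+2\phi(t)J,\qquad 0\le t\le\tau .$$
The metrics on the level sets change by $O(\tau)$ together with their tangential derivatives, and the second fundamental forms change by $\phi'J$.

Any plane has a basis $v$ and $y=\cos\alpha\,v'+\sin\alpha\,\partial_t$, where $v,v'$ are orthonormal for $g_t$. We compare the three terms of $R(v,y,y,v)$ for the two metrics. By the Gauss equation and (\ref{det}), the tangential term increases by at most $\kappa/2+O(\tau)$. By the Codazzi equation, the mixed term changes by $O(\phi')+O(\tau)$. The radial term is $-\frac12\partial_t^2g_t(v,v)$ plus a quadratic expression in the second fundamental form, so it changes by $-\phi''J(v,v)+O(\phi')+O(\tau)$. Altogether, with positive constants independent of $\tau$,
$$\tilde R(v,y,y,v)\le-\kappa/2+C_1\phi'|\sin\alpha|-C_2\phi''\sin^2\alpha+O(\tau)\le-\kappa/2+O(\tau).$$
So $\tilde g$ is negatively curved for small $\tau$. The new boundary $\{t=\tau\}$ has second fundamental form $S+J+O(\tau)>0$.

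We may therefore assume that $\partial W$ is strictly convex. The distance $d$ to the boundary is then concave on a collar. Let $\varphi$ be a convex nonincreasing function of $d$ which vanishes outside a smaller collar and equals $-\log d+\mathrm{const}$ near $\partial W$. Then $\varphi$ is convex on $W$. The complete metric $e^{2\varphi}g$ has curvature
$$e^{-2\varphi}\Big(K(\Pi)-\operatorname{tr}_\Pi\operatorname{Hess}\varphi-|(\nabla\varphi)^{\perp}|^2\Big)<0,$$
where $\perp$ denotes the component normal to $\Pi$. This tends to a negative constant as $d\to0$, so the curvature is pinched. The level sets of $d$ near $\partial W$ remain strictly convex, and any one of them bounds a compact core.
\end{proof}

\section{Filling along boundary geodesics}

The next result is in the spirit of the $2\pi$--theorem of Gromov and Thurston and of Schroeder's cusp closing \cite{Sch89}, but it needs no cusp.

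\begin{proposition}\label{propfill}
Let $W$ be a compact connected Riemannian 4--manifold with $K<0$ and almost convex boundary. Let $\gamma_1,\dots,\gamma_m$ be disjoint simple closed geodesics of $W$ which lie in $\partial W$. Assume that each has trivial holonomy, and that the outer normal is parallel along it. Then for all large $n_1,\dots,n_m$ the group
$$Q=\pi_1(W)/\langle\!\langle\gamma_1^{n_1},\dots,\gamma_m^{n_m}\rangle\!\rangle$$
acts faithfully, properly and convex cocompactly on a Hadamard 4--manifold of pinched negative curvature. The quotient has orbifold Euler characteristic $\chi(W)+\sum1/n_i$.
\end{proposition}

\begin{proof}
We work near one geodesic $\gamma$, of length $\ell$, inside a slight enlargement of $W$.

\emph{Step 1: a standard neighborhood.} In Fermi coordinates along $\gamma$ the metric is Euclidean to first order. The same holds along the closed geodesic in the quotient of $\HH^4$ by a pure translation of length $\ell$. By Lemma~\ref{leminterp} we may therefore assume that near $\gamma$ the metric is
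\begin{equation}\label{model}
\cosh^2\! y\,\big(du^2+f(u)^2dx^2\big)+dy^2+\sinh^2\! y\,d\theta^2,\qquad f(u)=\cosh u .
\end{equation}
Here $x\in\RR/\ell\mathbb{Z}$, the geodesic is $\{u=y=0\}$, and $\partial_u$ is the outer normal along it. The boundary is still almost convex, and its second fundamental form along $\gamma$ has not changed.

Put $z=ye^{i\theta}$. Locally $W=\{u\le-F(x,z)\}$, where $F$ and $dF$ vanish on $z=0$. Since the normal is parallel, $\dot\gamma$ lies in the kernel of $S$. Hence $S$ is positive on $\dot\gamma^\perp$, which says that the Hessian of $F$ in $z$ is positive definite. Replace $F$ by $\chi(y)y^2+(1-\chi(y))F$, with $\chi$ as in (\ref{cut}). On $\{y\le\eta\}$ its Hessian in $z$ stays uniformly positive definite, while its gradient and the Christoffel symbols in the coordinates $(x,u,z)$ are $O(\eta)$. So the boundary stays almost convex, and near $\gamma$ we now have $W=\{u\le-y^2\}$.

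\emph{Step 2: the neck.} Consider a region $\{y\le\psi(u)\}$ in a metric of the form (\ref{model}), with any positive $f$. Its outer normal is proportional to $\partial_y-\psi'\cosh^{-2}\!y\,\partial_u$. The directions $\partial_\theta$ and $\partial_x$ are principal. The first has positive principal curvature, and so does the second provided that
\begin{equation}\label{neck}
\psi'f'/f<\sinh\psi\cosh\psi .
\end{equation}
For $\psi_0=\sqrt{-u}$ and $f=\cosh u$, the left side is at most $\psi_0/2$, so (\ref{neck}) holds.

Fix a small $\sigma>0$. Let $\psi$ equal $\psi_0$ for $u\le-2\sigma$, satisfy $\psi_0'\le\psi'\le0$ on $[-2\sigma,-\sigma]$, and be constant for $u\ge-\sigma$. On $[-2\sigma,-\sigma]$ we have $\psi\ge\psi_0$, so (\ref{neck}) persists. For $u\ge-\sigma$ it holds whatever $f$ is.

\emph{Step 3: the cap.} Let $n$ be so large that $2\pi/(n\ell)<\sinh\sigma$. Choose $L$ such that $\cosh\sigma/(L+\sigma)$ lies strictly between these two numbers. Then $\cosh u$ can be continued from $u=-\sigma$ to a smooth decreasing function $f$ on $[-\sigma,L]$, with $f''>0$ on $[-\sigma,L)$ and
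$$f(u)=\frac{2\pi}{n\ell}\sinh(L-u)\qquad\text{near }L .$$
The metric $du^2+f^2dx^2$ now closes up to a disc $D_n$ with one cone point of angle $2\pi/n$. The metric (\ref{model}) is the warped product $\HH^2\times_{\cosh y}D_n$. Its curvature operator is diagonal in the coordinate planes. Five of these have curvature $-1$, and the sixth has curvature
$$-\frac{f''/f+\sinh^2y}{\cosh^2y}<0 .$$

Replace the part $\{-2\sigma\le u\le-y^2\}$ of $W$ by $\{-2\sigma\le u\le L,\ y\le\psi(u)\}$. Topologically, this attaches $D_n\times D^2$ along a solid torus with core $\gamma$. Doing so for every $\gamma_i$, we obtain a compact negatively curved orbifold with almost convex boundary. It has the stated Euler characteristic, and its fundamental group is $Q$ by van Kampen's theorem.

Now apply Lemma~\ref{lemext}. By a theorem of Gromov \cite[Chapter III.$\mathcal{G}$, Section 2]{BH99}, a complete nonpositively curved Riemannian orbifold is the quotient of a Hadamard manifold by a proper action of its orbifold fundamental group. This proves the proposition.
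\end{proof}

\section*{Part II\quad Examples and applications}

\section{A plane bundle over the hyperbolic plane}

The idea is to let $\HH^2$ sit in a 4--manifold as a saddle which bends every geodesic in a normal direction of its own. Each geodesic can then be shortened by pushing it out along a halfplane. Different geodesics are pushed towards different points at infinity.

\subsection{Invariant metrics}

On the unit tangent bundle $T^1\HH^2$, let $\omega_1,\omega_2$ be the forms which at $v$ measure the displacement of the foot point along $v$ and perpendicular to $v$. Let $\omega_3$ be the connection form. These forms are $G$--invariant, and
$$d\omega_1=-\omega_2\wedge\omega_3,\qquad d\omega_2=-\omega_3\wedge\omega_1,\qquad d\omega_3=\omega_1\wedge\omega_2 .$$
The orbits of the geodesic flow are the curves on which $\omega_2=\omega_3=0$.

Let $\pi\colon X\to\HH^2$ be the bundle of traceless quadratic forms, with zero section $Z$. It is diffeomorphic to $\RR^4$, and $G$ acts properly on it. We write $(r,v)=(r,-v)$ for the form with eigenvalue $r\ge0$ in the direction $v$. Rotating $v$ by an angle rotates this form by twice that angle. Thus the following tensors are smooth on $X$:
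\begin{equation}\label{smooth}
\omega_1^2+\omega_2^2,\qquad r(\omega_1^2-\omega_2^2),\qquad dr^2+4r^2\omega_3^2,\qquad r^2,\qquad r^2\omega_3 .
\end{equation}
The first three are the metric of the base, the tautological form, and the metric of the fibers extended by means of the connection.

On $X\setminus Z$ consider the $G$--invariant metric
\begin{equation}\label{diag}
g=dr^2+a(r)^2\omega_1^2+b(r)^2\omega_2^2+c(r)^2\omega_3^2 ,
\end{equation}
with coframe $\theta_0=dr$, $\theta_1=a\omega_1$, $\theta_2=b\omega_2$, $\theta_3=c\omega_3$ and dual frame $e_0,\dots,e_3$. A prime denotes $d/dr$, and $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The structure equations $d\theta_\mu=\sum_\nu\theta_{\mu\nu}\wedge\theta_\nu$ are solved by
\begin{equation}\label{conn}
\theta_{01}=a'\omega_1,\qquad\theta_{02}=b'\omega_2,\qquad\theta_{03}=c'\omega_3,\qquad\theta_{jk}=p_i\,\omega_i ,
\end{equation}
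where
$$p_1=\frac{b^2-c^2-a^2}{2bc},\qquad p_2=\frac{a^2-b^2-c^2}{2ac},\qquad p_3=\frac{a^2+b^2+c^2}{2ab}.$$
The curvature forms $\Omega_{\mu\nu}=d\theta_{\mu\nu}-\sum_\lambda\theta_{\mu\lambda}\wedge\theta_{\lambda\nu}$ are
$$\Omega_{0i}=k_i\,\theta_0\wedge\theta_i+m_i\,\theta_j\wedge\theta_k,\qquad
\Omega_{jk}=m_i\,\theta_0\wedge\theta_i+l_i\,\theta_j\wedge\theta_k ,$$
with the nine coefficients
\begin{align*}
k_1&=a''/a, & l_1&=\frac{b'c'+p_2p_3-p_1}{bc}, & m_1&=p_1'/a,\\
k_2&=b''/b, & l_2&=\frac{a'c'+p_1p_3-p_2}{ac}, & m_2&=p_2'/b,\\
k_3&=c''/c, & l_3&=\frac{a'b'+p_1p_2+p_3}{ab}, & m_3&=p_3'/c .
\end{align*}
The Bianchi identity gives $m_1+m_2+m_3=0$.

The unit bivector $\sum(x_i\,e_0\wedge e_i+y_i\,e_j\wedge e_k)$ of a plane satisfies the Pl\"ucker relation $\sum x_iy_i=0$. Following Thorpe \cite{Tho71}, we may therefore write its curvature as
$$K=-\sum_i\big(k_ix_i^2+2(m_i+\mu)x_iy_i+l_iy_i^2\big)$$
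for any number $\mu$. Hence $K<0$ at a point provided that, for some $\mu$,
\begin{equation}\label{thorpe}
l_i>0\quad\text{and}\quad(m_i+\mu)^2<k_il_i,\qquad i=1,2,3 .
\end{equation}

\subsection{Negative curvature}

Let $I$ be $[0,\infty)$ or $[0,2]$, and let a dot denote the derivative with respect to $t\in I$. Fix smooth functions $\alpha,\beta$ on $I$ which are $O(e^{-2t})$ together with their first two derivatives, and which satisfy
\begin{equation}\label{ab}
\alpha(0)=\beta(0),\qquad\dot\alpha(0)=-\dot\beta(0),\qquad\ddot\alpha\ge e^{-2t}.
\end{equation}
For small parameters $\delta,\varepsilon\geq 0$, define $t=t(r)$ by
$$t(0)=0,\qquad t'=s:=\sqrt{4+\delta\tanh^2t},$$
and let $g_1$ be the metric (\ref{diag}) with
\begin{equation}\label{abc}
a=1+\varepsilon\alpha(t),\qquad b=(1+\varepsilon\beta(t))\cosh t,\qquad c=\sinh t .
\end{equation}

\begin{proposition}\label{propmetric}
Let $\delta>0$ be small and $\varepsilon=\delta^{3/2}$. Then there is a smooth $G$--invariant metric of bounded negative curvature on $\{t\in I\}\subset X$ which has the form (\ref{diag}) off $Z$. It can be chosen arbitrarily $C^0$--close to $g_1$, and equal to $g_1$ outside an arbitrarily small neighborhood of $Z$.
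\end{proposition}

\begin{proof}
\emph{Step 1: the case $\varepsilon=0$.} Put $w=\cosh^{-2}t$, so that $e^{-2t}\le w\le4e^{-2t}$ and $t''=\delta w\tanh t$. For $\varepsilon=0$ we have $(p_1,p_2,p_3)=(0,-\sinh t,\cosh t)$, and the nine coefficients are
\begin{equation}\label{table}
\begin{aligned}
k_1&=0, &\qquad l_1&=s^2-1, &\qquad m_1&=0,\\
k_2&=s^2+\delta w\tanh^2t, & l_2&=1, & m_2&=-s,\\
k_3&=s^2+\delta w, & l_3&=1, & m_3&=s .
\end{aligned}
\end{equation}

\emph{Step 2: the error terms.} We claim that for small $\varepsilon$ each coefficient differs from its value in (\ref{table}) by $O(\varepsilon w)$, uniformly in $t$ and in $\delta\in[0,1]$.

For $t\ge1$ the definitions give
$$p_1=O(\varepsilon w),\qquad p_2=-(1+O(\varepsilon w))\sinh t,\qquad p_3=(1+O(\varepsilon w))\cosh t ,$$
with the same bounds on the first derivatives of the error terms. The claim follows there by substitution.

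For $t\le1$ it suffices to see that the coefficients are smooth functions of $(t,\varepsilon,\delta)$ up to $t=0$, where $c$ has a simple zero. At $t=0$ we have $b=a$, $b'=-a'$ and $c'=2$, by (\ref{ab}). Hence the $p_i$ are smooth, with values $p_1=-a'$, $p_2=a'$ and $p_3=1$ at $t=0$. The numerators of $l_1$ and $l_2$ then take the values $-2a'+a'+a'=0$ and $2a'-a'-a'=0$, so $l_1$ and $l_2$ are smooth. So is $m_3=-m_1-m_2$, and $k_3$ does not depend on $\varepsilon$. The other coefficients involve no further division by $c$. This proves the claim.

\emph{Step 3: the curvature of $g_1$.} Now let $\varepsilon=\delta^{3/2}$, so that $\delta^2\ll\varepsilon\ll\delta$, and take $\mu=\delta w/16$. For small $\delta$ all $l_i$ are positive. Since $2\le s\le3$ and $\mu\le1$,
\begin{align*}
k_2l_2-(m_2+\mu)^2&\ge 2s\mu-\mu^2-O(\varepsilon w)\ge3\mu-O(\varepsilon w)>0,\\
k_3l_3-(m_3+\mu)^2&\ge16\mu-2s\mu-\mu^2-O(\varepsilon w)\ge9\mu-O(\varepsilon w)>0 .
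\end{align*}
By the last condition in (\ref{ab}),
$$k_1=\varepsilon\big(s^2\ddot\alpha+\delta w\,\dot\alpha\tanh t\big)/a\ge\varepsilon w/2 .$$
As $l_1\ge2$, we get $k_1l_1\ge\varepsilon w$, whereas $(m_1+\mu)^2=O(\delta^2w^2)$. Thus (\ref{thorpe}) holds for all $t\in I$, including $t=0$. The curvature of $g_1$ is therefore negative and bounded on the complement of $Z$, and it is bounded away from zero near $Z$.

\emph{Step 4: smoothing along $Z$.} Put $A=a(0)$ and $B=a'(0)$. By (\ref{smooth}),
$$g_0=dr^2+4r^2\omega_3^2+A^2(\omega_1^2+\omega_2^2)+2ABr(\omega_1^2-\omega_2^2)+Cr^2(\omega_1^2+\omega_2^2+r^2\omega_3^2)$$
is a smooth metric near $Z$ for every constant $C$. The surface $Z$ has intrinsic curvature $-1/A^2$, and principal curvatures $\pm B/A$ in each unit normal direction. By the Gauss equation, its tangent plane has ambient curvature $(2B^2-1)/A^2$. This is negative, because $B=O(\varepsilon)$.

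At a point of $Z$, take normal coordinates $x$ on $\HH^2$, and fiber coordinates $z$ given by an orthonormal frame which is parallel at that point. Up to terms of third order, the last term of $g_0$ is
$$C\Big(|z|^2|dx|^2+\tfrac14(z_1dz_2-z_2dz_1)^2\Big).$$
It adds to the curvature operator at this point $C$ times a fixed operator, which is diagonal in the coordinate planes. The first summand contributes negatively on the four mixed planes, and the second on the plane of the fiber. Neither contributes on the tangent plane of $Z$, where the curvature is already negative. So for large $C$ the curvature operator of $g_0$ is negative definite along $Z$, and hence near $Z$.

Finally, $c$ is an odd function of $r$ with $c'(0)=2$, while $b(0)=A$ and $b'(0)=-B$. So $g_1-g_0$ is a combination of $\omega_1^2$, $\omega_2^2$ and $r^2\omega_3^2$ whose coefficients are smooth in $r\geq 0$ and $O(r^2)$. In the coordinates $(x,z)$, the $k$th derivatives of these three tensors are $O(r^{-k})$. Lemma~\ref{leminterp} now applies with $\rho=r$ and gives the required metric.
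\end{proof}

\section{Dynamics of the isometries}

In this section we take $I=[0,\infty)$ and
$$\alpha=e^{-2t},\qquad\beta=3e^{-2t}-2e^{-4t},$$
which satisfy (\ref{ab}). Equip $X$ with the metric of Proposition~\ref{propmetric}. Since $\alpha,\beta>0$, we may assume that
\begin{equation}\label{asym}
1\le a\le2,\quad b\ge1,\qquad\text{and}\qquad a\to1,\quad b,c\to\infty\quad\text{as }r\to\infty .
\end{equation}
In particular $\pi\colon X\to\HH^2$ is an equivariant semicontraction. The map $(\pi,r)$ is proper and Lipschitz, so $X$ is complete and hence a Hadamard manifold. The curves $r\mapsto(r,v)$ are geodesic rays. Multiplying the metric by a large constant gives $-1\le K<0$ and affects no other assertion, so we keep the present normalization.

\subsection{Individual isometries}

Write $d_h(x)=d(x,hx)$. This is a convex function on $X$.

\begin{lemma}\label{lempar}
Let $h\in G$ translate a geodesic of $\HH^2$ by $\ell>0$. Then $\inf d_h=\ell$, and the infimum is not attained.
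\end{lemma}

\begin{proof}
We have $d_h\ge\ell$ because $\pi$ is a semicontraction. If $v$ is tangent to the axis of $h$ in $\HH^2$, then following the geodesic flow gives $d_h(r,v)\le a(r)\ell$, which tends to $\ell$.

Suppose that the infimum is attained. Since $K<0$ there are no flat strips, so the minimum set is a single axis $L$. The set of points at distance one from $L$ is compact modulo $h$, so $d_h\ge\ell+\eta$ there for some $\eta>0$. By convexity, $d_h(x)\to\infty$ as $d(x,L)\to\infty$. But $r$ is bounded on $L$, so the ray $r\mapsto(r,v)$ moves infinitely far from $L$, while $d_h$ stays bounded on it. This is a contradiction.
\end{proof}

\begin{lemma}\label{lemsep}
Let $x_n=(r_n,v_n)$ with $r_n\to\infty$ and $v_n\to v$. If $h\in G$ and $d_h(x_n)$ is bounded, then $h$ preserves the geodesic of $\HH^2$ tangent to $v$.
\end{lemma}

\begin{proof}
Suppose that $d_h(x_n)\le D$. The segment from $x_n$ to $hx_n$ stays in $\{r\ge r_n-D\}$. Parametrize it by $[0,1]$ with constant speed. It determines a path in $T^1\HH^2$ from $v_n$ to $\pm hv_n$. By (\ref{asym}), the velocity of this path satisfies $|\omega_1|\le D$, and $\omega_2,\omega_3\to0$ uniformly. So a subsequence of these paths converges to a path from $v$ to $\pm hv$ inside one orbit of the geodesic flow.
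\end{proof}

\subsection{Groups of isometries}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(a) The hyperbolic elements of $G$ act as parabolic isometries by Lemma~\ref{lempar}. An elliptic element fixes a point of $Z$. A unipotent element is conjugate to its square, so its translation length on $X$ is zero. Hence no element is axial.

(b) Let $H$ be nonelementary on $\HH^2$. Its subgroups of finite index are nonelementary too, so it suffices to show that $H$ fixes no point of $X\cup\partial X$. A fixed point in $X$ would project to one in $\HH^2$.

Suppose that $H$ fixes the endpoint of a ray, and let $x_n=(r_n,v_n)$ tend to infinity along this ray. Every $h\in H$ has bounded displacement on the $x_n$, and hence on the $\pi(x_n)$. If the latter sequence accumulated at a point of $\partial\HH^2$, then $H$ would fix that point. So $\pi(x_n)$ is bounded and $r_n\to\infty$, and we may assume that $v_n\to v$. By Lemma~\ref{lemsep}, $H$ preserves a geodesic of $\HH^2$, which is a contradiction.

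(c) Let $x_0\in Z$ be the point fixed by $\mathrm{PSO}(2)$, and let $\xi=\lim h_nx_0$ be a limit point. By the Cartan decomposition, $h_nx_0=\kappa_n\tau_nx_0$, where $\kappa_n\in\mathrm{PSO}(2)$ and $\tau_n$ tends to infinity in the positive diagonal semigroup. We may assume that $\kappa_n\to\kappa$, so that $\tau_nx_0\to\kappa^{-1}\xi$. For each upper triangular $p$, the sequence $\tau_n^{-1}p\tau_n$ is bounded in $G$, and so $p$ fixes $\kappa^{-1}\xi$. Thus every limit point is fixed by the full stabilizer of some point of $\partial\HH^2$.

Any two such stabilizers have a hyperbolic element $h$ in common. If two limit points were joined by a geodesic, it would be unique because $K<0$, and so $h$ would preserve it. Then $d_h$ would attain its infimum on this geodesic, contrary to Lemma~\ref{lempar}.

Boundary points which are not joined by a geodesic in $X$ are joined by a Tits geodesic of length at most $\pi$ \cite[II.9.20, II.9.21]{BH99}. Its midpoint lies in both stars.
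\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Write $\Sigma=\Gamma\backslash\HH^2$ and $M=\Gamma\backslash X$. Then $M$ is the bundle of quadratic differentials over $\Sigma$, which has Euler number $-2\chi(\Sigma)$. By Lemma~\ref{lempar}, it has no closed geodesic, and its injectivity radius is at least that of $\Sigma$.

Let $C\subset X$ be nonempty, closed, convex and $\Gamma$--invariant. We show that $C=X$. Applied to sublevel sets, this proves that every convex function on $M$ is constant. Let $F=d(\cdot,C)$. This is a convex invariant function, so it is bounded by some $D$ on $Z$.

Fix $h\in\Gamma\setminus\{1\}$. Projection to $C$ does not increase $d_h$, so there is a minimizing sequence $x_n=(r_n,v_n)$ for $d_h$ inside $C$. The points $\pi(x_n)$ have bounded displacement, so they stay within bounded distance of the axis of $h$ in $\HH^2$. After applying powers of $h$ and passing to a subsequence, we may assume that $v_n\to v$. Then $r_n\to\infty$ by Lemma~\ref{lempar}, and $v$ is tangent to the axis of $h$ by Lemma~\ref{lemsep}.

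By convexity, $F\le D$ on the segment from $(0,v_n)$ to $x_n$. In the limit, $F\le D$ on the ray $r\mapsto(r,v)$. If $v'$ is any other unit vector tangent to the axis, then by (\ref{asym}) the ray $r\mapsto(r,v')$ stays at bounded distance from this one. So $F$ is bounded on it, hence nonincreasing, and hence at most $D$.

The vectors tangent to axes of elements of $\Gamma$ are dense in $T^1\HH^2$. Therefore $F\le D$ on all of $X$. A bounded convex function on a complete manifold is constant, so $F=0$.
\end{proof}

\section{Quotients of surface groups}

We now stop the shortening at a finite distance from $Z$. The closed geodesics of $\Sigma$ then come to rest on the boundary, where they no longer cross.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Apply Proposition~\ref{propmetric} with $I=[0,2]$ and
$$\alpha=(1-t)^2,\qquad\beta=(1-t)(1+3t),$$
which satisfy (\ref{ab}). Write $\Sigma=\Gamma\backslash\HH^2$ and $W=\Gamma\backslash\{t\le1\}$. This is a compact negatively curved disc bundle over $\Sigma$. Its boundary is the bundle of tangent lines of $\Sigma$.

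At $t=1$ we have $a=1$, $a'=0$ and $b^2-c^2=1$, and therefore $p_1=0$. The principal curvatures of $\partial W$ are $a'/a=0$, $b'/b>0$ and $c'/c>0$, so $\partial W$ is almost convex. By (\ref{conn}), all the connection forms vanish on $e_1$. Hence the orbits of the geodesic flow in $\partial W$ are geodesics of $W$, and the frame $e_0,\dots,e_3$ is parallel along them.

The tangent lines of $\gamma_1,\dots,\gamma_m$ form disjoint simple closed orbits in $\partial W$. They lift to closed orbits in $T^1\Sigma$, where the frame is globally defined, so their holonomy is trivial. Proposition~\ref{propfill} now gives the required action of the quotient group $Q$.

It remains to see that $Q$ is nonelementary. An elementary convex cocompact group has a trivial or infinite cyclic subgroup of finite index, so its quotient orbifold has nonnegative Euler characteristic. But $\chi(\Sigma)+\sum1/n_i<0$ when the $n_i$ are large.
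\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
Take $\Sigma$ of genus two, with the four standard generators. Each nontrivial element of length at most $N$ is conjugate to a power of a primitive closed geodesic. Apply Theorem~\ref{thmC} to the finitely many geodesics which occur, and rescale the metric so that $K\ge-1$.
\end{proof}

\section{Remarks and questions}

\noindent\textbf{Free subgroups}\quad The groups in Theorem~\ref{thmA}(b) do contain free subgroups, but by part (c) these cannot be detected by disjoint stars as in \cite{Kar05}. Is there a criterion which applies to all nonelementary groups on negatively curved Hadamard manifolds?

\medskip\noindent\textbf{Torsion groups}\quad One would like to repeat the filling in Theorem~\ref{thmC} until every element has finite order. Our argument does not allow this, since after the first filling the closed geodesics need no longer lie on the boundary. We do not know whether an infinite finitely generated torsion group can act properly on a Hadamard manifold.

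\medskip\noindent\textbf{Dimension three}\quad The construction needs a whole circle of normal directions, one for each tangent line of $\HH^2$. Does every discrete nonelementary group of isometries of a Hadamard 3--manifold contain an axial element?

\end{document}
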